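# Sobolev implies isoperimetry under critical integral and spectral Ricci bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. He proved that an $L^2$ Sobolev inequality implies the $L^p$ one under four hypotheses: quadratic decay of the Ricci lower bound, volume comparison, relative connectedness of the ends, and an $L^p$ Hardy inequality. We replace all four by the single condition $\mathrm{Ric}_-\in L^{n/2,\infty}$, which in that setting follows from the first two. No smallness is needed, and no weaker bound on the distribution function of $\mathrm{Ric}_-$ suffices. In dimension $d\ge3$ we may also add to $\mathrm{Ric}_-$ any potential with form bound less than $(d-1)/(d-2)$, and this constant is sharp.

## 1. Introduction

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $d\ge2$. We write $|\Omega|$ for volume, $P(\Omega)$ for perimeter, and $\Delta=\operatorname{div}\nabla$. Let $k=\mathrm{Ric}_-$ be the least nonnegative function with $\mathrm{Ric}\ge-kg$.

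Fix a real number $n>2$. For $1\le p<n$ put $p^*=np/(n-p)$ and consider
$$\|f\|_{p^*}\le S_p\|\nabla f\|_p\qquad(f\in C_c^\infty(M)).\tag{S$_p$}$$
The inequality $(S_1)$ is equivalent to the isoperimetric inequality $|\Omega|^{1-1/n}\le C\,P(\Omega)$, and $(S_p)$ implies $(S_q)$ for $p<q$. The question is when this implication can be reversed.

### Known results

In general $(S_2)$ does not imply $(S_1)$; see Coulhon and Ledoux [CL]. It does if $\mathrm{Ric}\ge0$ (Varopoulos [V]), or if $M$ is doubling and satisfies the $L^1$ Poincaré inequality (Coulhon and Saloff-Coste [CS]).

For variable curvature, isoperimetric inequalities are known under smallness assumptions on $k$:

- Gallot [G] assumes smallness in $L^s$ with $s>d/2$.
- Carron and Rose [CR] treat closed manifolds under Kato conditions, and prove Buser's inequality when the Kato constant is small.
- Impera, Rimoldi and Veronelli [IRV] treat manifolds with small elliptic Kato constant and Euclidean volume growth.

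Carron [C1, C2] studied volume growth and topology under $(S_2)$ together with spectral or critical integral bounds on $k$.

He's theorem requires no smallness. Fix $o\in M$, put $r=\operatorname{dist}(o,\cdot)$, and consider:

- **(QD)** $k\le\kappa^2(1+r)^{-2}$ for some $\kappa\ge1$.
- **(VC)** $|B(o,R)|\le C|B(x,R/2)|$ whenever $r(x)=R\ge1$.
- **(RCE)** For $R\ge1$, each point of $\partial B(o,R)$ is joined to a geodesic ray in $M\setminus B(o,R)$ by a path of length at most $CR$ in $B(o,CR)\setminus B(o,R/C)$.
- **(H$_p$)** $\|f/r\|_p\le C\|\nabla f\|_p$ for $f\in C_c^\infty(M)$.

**Theorem** (He [H, Theorem 1.2]). *On a noncompact $M$, the conditions (QD), (VC), (RCE), (H$_p$) and $(S_2)$ together imply $(S_p)$.*

### New results

**Theorem 1.** *Suppose that $|\{k>t\}|\le Kt^{-n/2}$ for all $t>0$. Then the inequalities $(S_p)$, $1\le p<n$, are all equivalent. If $(S_q)$ holds, then $S_1$ is bounded in terms of $n,q,K,S_q$ only.*

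To my knowledge this is new even when $k\in L^{n/2}$. It is a special case of the next theorem. For $\gamma\ge0$ and $0\le W\in L^1_{\rm loc}$, consider the condition
$$\int k\varphi^2\le\gamma\int|\nabla\varphi|^2+\int W\varphi^2\qquad(\varphi\in C_c^\infty(M)).\tag{R$_{\gamma,W}$}$$
Put $\gamma_d=(d-1)/(d-2)$ for $d\ge3$, and $\gamma_2=4$. Let $\rho$ be a positive $1$-Lipschitz function, or $\rho\equiv\infty$, and consider
$$\|f\|_{p^*}\le S_p\big(\|\nabla f\|_p+\|f/\rho\|_p\big)\qquad(f\in C_c^\infty(M)).\tag{S$_p^\rho$}$$

**Theorem 2.** *Assume $(R_{\gamma,W})$ with $W=W_0+\rho^{-2}$, where $W_0\ge0$ and $|\{W_0>t\}|\le Kt^{-n/2}$ for all $t>0$. Let $1\le q<n$, and suppose that either*

*(i) $q\le2$ and $\gamma<\gamma_d$, or*

*(ii) $\gamma<4/(n-1)$.*

*Then $(S_q^\rho)$ implies $(S_p^\rho)$ for every $1\le p<n$, with $S_p$ depending only on $d,n,p,q,\gamma,K,S_q$.*

In particular, He's theorem remains true after deleting either of two pairs of hypotheses.

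**Corollary 3.** *Let $M$ satisfy (QD) and $(S_q)$ for some $1\le q<n$.*

*(a) If (VC) holds, or merely $|B(o,R)|\le CR^n$ for $R\ge1$, then $(S_p)$ holds for all $1\le p<n$.*

*(b) If (H$_p$) holds for some $1\le p<n$, then $(S_p)$ holds.*

The hypotheses are sharp in the following sense.

**Theorem 4.** *Let $n\ge3$ be an integer and $1<q<n$. There are complete $n$-manifolds that satisfy $(S_q)$, fail $(S_p)$ for every $p<q$, and have any one of the following properties.*

*(a) $|\{k>t\}|\le\Lambda(t)$ for all $t>0$, where $\Lambda$ is any prescribed positive nonincreasing function with $\sup_t t^{n/2}\Lambda(t)=\infty$.*

*(b) For $q=2$ and any prescribed $\gamma>\gamma_n$: $(R_{\gamma,W})$ holds with $W\in L^{n/2,\infty}$.*

*(c) (QD) holds.*

The endpoint $\gamma=\gamma_d$ is not decided here. Beyond the critical integrability exponent, we find the exact loss.

**Theorem 5.** *Assume $(S_q)$, and $|\{k>t\}|\le Kt^{-\nu/2}$ for all $t>0$, where $\nu>n$. Then bounded sets with $|\Omega|\ge1$ satisfy*
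$$P(\Omega)\ge c\,|\Omega|^{\frac{(n-q)(\nu-1)}{n(\nu-q)}}.$$
*For integers $n\ge3$ and $1<q<n$, the exponent cannot be increased.*

The method also extends the Buser inequality of [CR] from Kato bounds to form bounds.

**Theorem 6.** *Let $M$ be closed, with Cheeger constant $h$ and first nonzero eigenvalue $\lambda_1$. If $(R_{\gamma,\kappa^2})$ holds with $\gamma<\gamma_d$ and a constant $\kappa\ge0$, then $\lambda_1\le C(d,\gamma)(\kappa h+h^2)$.*

### Method

As in Ledoux's proof of Buser's inequality [L], we smooth an indicator function at a chosen scale. The arguments of [L, CR, H] use $L^\infty$ gradient bounds for the heat semigroup, and we avoid such bounds.

We first replace the set by a subset of bounded variational mean curvature, using the minimization problem of [BGT]. This subset satisfies a trace inequality with no assumption on $M$. The flux through its boundary can then be controlled by an integrated Bochner formula and the refined Kato inequality.

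The examples use the "crushed ice" scaling of Rauch and Taylor [RT]. The constant $(d-1)/(d-2)$ and its connection with necks are known from the work of Antonelli and Xu [AX].

## 2. Smoothing a set of finite perimeter

In this section assume $(R_{\gamma,W})$ with $\gamma<\gamma_d$. By approximation, this condition holds for continuous compactly supported $W^{1,2}$ functions. Put
$$\theta=\frac{d-2}{d-1},\qquad \Pi(a)=2a-\theta-\gamma a^2 .$$
If $d\ge3$, then $\frac12\le\theta<1$ and $\Pi(\theta)=\theta(1-\gamma\theta)>0$. If $d=2$, then $\Pi(\frac12)>0$. We can therefore fix $b\in(\frac12,1]$ with $\Pi(b)>0$.

Call $m>2$ *admissible* if $\Pi(m/2-1)>0$, and fix such an $m$. Constants in this section depend only on $d,\gamma,m$. Write $\Omega^\ell=\{\operatorname{dist}(\cdot,\Omega)<\ell\}$.

**Proposition 7.** *Let $\Omega$ be a bounded set of finite perimeter and let $\ell>0$. There is a Lipschitz function $v:M\to[0,1]$, vanishing outside $\Omega^\ell$, such that for $1\le q\le m$,*
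$$\ell^{-1}|\{v\ne1_\Omega\}|+\ell^{q-1}\int|\nabla v|^q\le C_0\Big(P(\Omega)+\ell^{m-1}\int_{\Omega^\ell}(W-\ell^{-2})_+^{m/2}\Big).\tag{1}$$

Curvature enters only through the following lemma.

**Lemma 8.** *Let $U\subset M$ be open. Let $u\in W^{2,s}_{\rm loc}(U)$ for all $s<\infty$, with $0<u<1$ and $|\Delta u|\le\beta:=u(1-u)$. Let $\eta$ be Lipschitz and compactly supported in $U$, with $0\le\eta\le1$ and $|\nabla\eta|\le1$. Put*
$$z=|\nabla u|,\qquad w=(z^2+\beta^2)^{1/2},\qquad Z=\{w>1\},$$
$$\mathcal D=\int_Uw^{2b},\qquad \mathcal B=\int_{\{\eta>0\}}(W-1)_+^{m/2}.$$
*There is a continuous compactly supported function $0\le\psi\in W^{1,2}$, equal to $w^{m-1}$ on $Z\cap\{\eta=1\}$, such that*
$$\int_Z(\eta w)^m+\int(|\nabla\psi|+\psi)\le C(\mathcal D+\mathcal B).\tag{2}$$

*Proof.* Let $a=m/2-1$ on $Z$ and $a=b$ elsewhere. Define
$$G=w^{2a-2},\qquad\varphi=\eta^{m/2}w^a,$$
$$J=\int\eta^mG|\nabla z|^2,\qquad T=\int\eta^{m-2}w^{2a},\qquad I=\int\varphi^2w^2 .$$
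The function $w$ is continuous and positive, and $G$ and $w^a$ are locally Lipschitz functions of $w$. Thus these integrals are finite, and the chain rule applies almost everywhere.

*The Bochner formula.* Let $H=\nabla^2u$ and $Y=H\nabla u-(\Delta u)\nabla u$. For smooth $u$,
$$\operatorname{div}Y=|H|^2-(\Delta u)^2+\mathrm{Ric}(\nabla u,\nabla u).$$
The weak form of this identity, with a fixed continuous compactly supported $W^{1,2}$ test function, passes to our $u$ by approximation in $W^{2,s}_{\rm loc}$ with $s>d$. Test it with $\eta^mG$. Since $z\le w$ and $k\ge0$,
$$\int\eta^mG\big(|H|^2-(\Delta u)^2\big)+\int\langle\nabla(\eta^mG),Y\rangle\le\int k\varphi^2.\tag{3}$$

Where $z>0$, take an orthonormal frame with $e_1=\nabla u/z$. Then $|\nabla z|^2=\sum_jH_{1j}^2$, and since $|\Delta u|\le w$,
$$|H|^2\ge H_{11}^2+2\sum_{j>1}H_{1j}^2+\frac{(\Delta u-H_{11})^2}{d-1}\ge(2-\theta)|\nabla z|^2-2w|\nabla z|.$$
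The resulting bound also holds almost everywhere on $\{z=0\}$, where $\nabla z=0$. Since $|\nabla\beta|\le z$, we also have
$$Y=z\nabla z+O(w^2),\qquad\nabla w=\frac zw\nabla z+O(w).$$
Put $\tau=z^2/w^2\in[0,1]$. It follows that
$$\langle\nabla G,Y\rangle=2(a-1)\tau G|\nabla z|^2+O\big(Gw|\nabla z|+Gw^2\big),$$
$$|\nabla\varphi|\le a\,\eta^{m/2}\sqrt{\tau G}\,|\nabla z|+C\eta^{m/2-1}w^a.\tag{4}$$
The term of (3) containing $\nabla\eta$ is bounded pointwise by $C\eta^{m-1}G(w|\nabla z|+w^2)$.

Insert these estimates in (3), and bound its right side using $(R_{\gamma,W})$ and (4). By Cauchy–Schwarz and $\int\varphi^2\le T$,
$$\int\eta^mG\big[2-\theta+2(a-1)\tau-\gamma a^2\tau\big]|\nabla z|^2\le C(\sqrt{JT}+T)+\int(W-1)_+\varphi^2 .$$
The bracket equals $(1-\tau)(2-\theta)+\tau\Pi(a)$, which is bounded below by a positive constant. Absorbing $\sqrt{JT}$ and using (4) again, we obtain
$$\int|\nabla\varphi|^2\le C(J+T)\le C\Big(T+\int(W-1)_+\varphi^2\Big).$$

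*Using the bound on $u$.* We have
$$\int\varphi^2z^2=-\int u\operatorname{div}(\varphi^2\nabla u)\le2\int\varphi z|\nabla\varphi|+T.$$
Hence $I\le4\int|\nabla\varphi|^2+3T$, and so
$$I+\int|\nabla\varphi|^2\le C\Big(T+\int(W-1)_+\varphi^2\Big).\tag{5}$$

*Absorption.* Note that $|Z|\le\mathcal D$ and $\int_Z(\eta w)^m\le I$. Off $Z$ we have $\varphi^2\le w^{2b}\le1$, and on $Z$ we have $\varphi^2\le(\eta w)^{m-2}$. Thus
$$\int\varphi^{2m/(m-2)}\le I+\mathcal D.$$
Young's inequality gives, for every $\varepsilon>0$,
$$T\le\mathcal D+\int_Z(\eta w)^{m-2}\le\varepsilon I+C_\varepsilon\mathcal D,\qquad\int(W-1)_+\varphi^2\le\varepsilon(I+\mathcal D)+C_\varepsilon\mathcal B.$$
With $\varepsilon$ small, (5) yields
$$I+\int\big(|\nabla\varphi|^2+\varphi^2+\varphi^{2m/(m-2)}\big)\le C(\mathcal D+\mathcal B).$$
Take $\psi=\varphi^{2(m-1)/(m-2)}$. Then $\psi\le\varphi^2+\varphi^{2m/(m-2)}$ and $|\nabla\psi|\le C\varphi^{m/(m-2)}|\nabla\varphi|$, which proves (2). ∎

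### Proof of Proposition 7

Replacing $g$ by $\ell^{-2}g$ and $W$ by $\ell^2W$, we may assume $\ell=1$. Put
$$A=P(\Omega),\qquad\eta=(1-\operatorname{dist}(\cdot,\Omega))_+,\qquad\mathcal B=\int_{\Omega^1}(W-1)_+^{m/2}.$$
We may assume $\mathcal B<\infty$.

**Step 1: a trace inequality.** By compactness in $BV$, there is a minimizer $E$ of $P(E)+|\Omega\setminus E|$ among measurable subsets of $\Omega$. In particular,
$$P(E)+|\Omega\setminus E|\le A.\tag{6}$$
Let $\pi=|D1_E|$ be its perimeter measure. It is supported in $\overline\Omega$, where $\eta=1$.

Let $0\le\psi\le1$ be smooth and put $\xi=(1-\psi)1_E$. For $0<t<1$, minimality gives
$$P(E)\le P(\{\xi>t\})+|E\setminus\{\xi>t\}|.$$
Integrate in $t$, and use the coarea formula and the product rule:
$$P(E)\le|D\xi|(M)+\int_E\psi\le\int(1-\psi)\,d\pi+\int_E(|\nabla\psi|+\psi).$$
Therefore
$$\int\psi\,d\pi\le\int_E(|\nabla\psi|+\psi).\tag{7}$$
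By homogeneity and approximation, (7) holds for every continuous compactly supported $0\le\psi\in W^{1,2}$.

**Step 2: a variational problem.** Let $U$ be an open geodesic ball containing $\overline{\Omega^1}$; it may be all of $M$ if $M$ is compact. Put $\Gamma(s)=\int_0^s(x(1-x))_+\,dx$. For $t>0$ define
$$\mathcal F_t(u)=\int_U\Big(\frac{t^2}2|\nabla u|^2+|\Gamma(u)-\Gamma(1_E)|\Big),\qquad e(t)=\min_{W_0^{1,2}(U)}\mathcal F_t .$$
The direct method and truncation give a minimizer $u_t$ with $0\le u_t\le1$.

Let $\sigma=1-2\cdot1_E$. The second term of the integrand equals $\sigma(\Gamma(u)-\Gamma(1_E))$ for all real values of $u$. The Euler–Lagrange equation is therefore
$$t^2\Delta u_t=\sigma\,u_t(1-u_t).\tag{8}$$
So $u_t\in W^{2,s}_{\rm loc}(U)$ for all $s<\infty$. By the strong maximum principle, $u_t\equiv0$, or $u_t\equiv1$, or $0<u_t<1$ in $U$.

**Step 3: the flux estimate.** Let $u=u_1$, with the notation of Lemma 8. We claim that
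$$\int_U z^2+\int_Z(\eta w)^m\le C(A+\mathcal B).\tag{9}$$
This is trivial if $u\equiv0$ or $u\equiv1$, so assume $0<u<1$. Put $F=\int_E\beta$.

Let $\Theta$ be Lipschitz and nondecreasing on $[0,1]$, with $\Theta(0)=0$. Testing (8) with $\Theta(u)$ gives
$$\int_U\Theta'(u)z^2+\int_{U\setminus E}\Theta(u)\beta\le\Theta(1)F.$$
We use the three choices $\Theta(s)=s$, $\Theta(s)=\min(s/\delta,1)$ and $\Theta'(s)=(s(1-s)+\delta)^{2b-2}$, and let $\delta\to0$. Since $2b-2>-1$, they give
$$\int_Uz^2\le F,\qquad\int_U\beta\le2F,\qquad\int_U\beta^{2b-2}z^2\le CF.$$
Since $\frac12<b\le1$, we have $w^{2b}\le\beta^{2b-2}w^2\le\beta^{2b-2}z^2+\beta$. Hence $\mathcal D\le CF$.

Let $\psi$ be given by Lemma 8. As $m-1>1$, we have $z\le C_\varepsilon+\varepsilon\psi$ at every point of $\overline\Omega$. The Gauss–Green formula, (6), (7) and (2) now give
$$F=-\int_E\Delta u\le\int z\,d\pi\le C_\varepsilon A+\varepsilon\int_E(|\nabla\psi|+\psi)\le C_\varepsilon A+C\varepsilon(F+\mathcal B).$$
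Taking $\varepsilon$ small yields $F\le C(A+\mathcal B)$. Together with (2), this proves (9).

**Step 4: summation over scales.** Step 3 used only the equation, the bound $P(E)\le A$, and (7). For $0<t\le1$ we apply it to $u_t$ in the metric $t^{-2}g$, with potential $t^2W$. The trace inequality for that metric reads
$$\int\psi\,d\pi\le\int_E(|\nabla\psi|+\psi/t)$$
in terms of $g$, so it follows from (7). Since $(t^2W-1)_+\le t^2(W-1)_+$, scaling back gives
$$t\int_U|\nabla u_t|^2\le C(A+t^{m-1}\mathcal B)\le C(A+\mathcal B).$$
Consequently
$$e(2t)\le\mathcal F_{2t}(u_t)=e(t)+\tfrac32t^2\int_U|\nabla u_t|^2\le e(t)+Ct(A+\mathcal B).$$
Also $e(t)\to0$ as $t\to0$, because $1_E$ is an $L^1$ limit of functions in $C_c^\infty(U)$. Summing over $t=2^{-j}$, $j\ge1$, gives $e(1)\le C(A+\mathcal B)$. By Chebyshev's inequality,
$$|\{x\in U:|u-1_E|>\tfrac13\}|\le C(A+\mathcal B).\tag{10}$$

**Step 5: truncation.** Put $v=\min\{1,(3\eta u-1)_+\}$, extended by zero outside $U$. The set $\{v\ne1_\Omega\}$ lies in the union of $\Omega\setminus E$ and the set in (10). Its volume is therefore at most $C(A+\mathcal B)$.

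Almost everywhere, $|\nabla v|\le3(\eta w+1)1_{\{0<v<1\}}$. Hence, by (9), for $1\le q\le m$,
$$\int|\nabla v|^q\le C|\{v\ne1_\Omega\}|+C\int_Z(\eta w)^m\le C(A+\mathcal B).\qquad∎$$

## 3. Proofs of the inequalities

### Proof of Theorem 2

Testing $(S_q^\rho)$ on bump functions in shrinking balls shows that $d\le n$.

**Choice of $m$.** We need an admissible $m$ with $q\le m<n$.

In case (i) with $d\ge3$, we have $\Pi(\theta)>0$ and $2<2+2\theta\le d\le n$. Take $m$ slightly below $2+2\theta$. In case (i) with $d=2$, take $m$ slightly above $2$.

In case (ii), we have $\gamma<4/(d-1)\le\gamma_d$ and
$$\Pi\Big(\frac{n-2}2\Big)>n-2-\frac{n-2}{n-1}-\frac{(n-2)^2}{n-1}=0.$$
Take $m$ slightly below $n$.

Since $m<n$, the layer-cake formula gives
$$\int_{\{W_0>s\}}W_0^{m/2}\le\frac{n}{n-m}\,K\,s^{(m-n)/2}\qquad(s>0).\tag{11}$$

**An inequality for sets.** Let $\Omega$ be bounded with finite perimeter and $V=|\Omega|>0$. Put $\rho_0=\inf_\Omega\rho$. We claim that
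$$V^{1-1/n}\le C\big(P(\Omega)+V/\rho_0\big).\tag{12}$$
Let $0<\delta\le\frac12$ and $\ell=\delta V^{1/n}$. It suffices to show that, for a small $\delta$ depending only on the data, the two inequalities
$$P(\Omega)\le\ell^{n-1},\qquad\rho_0\ge V^{1/n}/\delta$$
cannot both hold.

Suppose they do. Then $\rho_0\ge4\ell$, so $\rho\ge\rho_0/2\ge2\ell$ on $\Omega^\ell$. On that set,
$$(W-\ell^{-2})_+\le(W_0-\tfrac34\ell^{-2})_+.$$
By (11), the right side of (1) is at most $C\ell^{n-1}$. For small $\delta$, the function $v$ of Proposition 7 therefore satisfies
$$|\{v\ne1_\Omega\}|\le C\delta^nV\le V/2,\qquad\|\nabla v\|_q\le C\delta^{(n-q)/q}V^{1/q^*}.$$
The first bound gives $\|v\|_{q^*}\ge(V/2)^{1/q^*}$ and
$$\|v/\rho\|_q\le2\rho_0^{-1}(2V)^{1/q}\le C\delta V^{1/q^*}.$$
For small $\delta$ this contradicts $(S_q^\rho)$, and (12) follows.

**From sets to functions.** Let $f$ be Lipschitz with compact support. Minkowski's inequality, (12) and the coarea formula give
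$$\|f\|_{1^*}\le\int_0^\infty|\{|f|>t\}|^{1-1/n}dt\le C\Big(\|\nabla f\|_1+\frac{\|f\|_1}{\inf_{\{f\ne0\}}\rho}\Big).\tag{13}$$
If $\rho\equiv\infty$, this is $(S_1^\rho)$.

Otherwise put $\chi_j=(1-|\log_2\rho-j|)_+$ for $j\in\mathbb Z$. Then $\sum\chi_j=1$ and $\sum|\nabla\chi_j|\le3/\rho$ almost everywhere. Also $2^{j-1}<\rho<2^{j+1}$ where $\chi_j\ne0$. Applying (13) to each $f\chi_j$ and summing gives $(S_1^\rho)$.

Finally, apply $(S_1^\rho)$ to $|f|^s$ with $s=p(n-1)/(n-p)$. Hölder's inequality gives
$$\|f\|_{p^*}^s\le C\|f\|_{p^*}^{s-1}\big(s\|\nabla f\|_p+\|f/\rho\|_p\big),$$
which is $(S_p^\rho)$. ∎

### Proof of Theorem 1

Apply Theorem 2(ii) with $\gamma=0$, $W_0=k$ and $\rho\equiv\infty$. Since $d\le n$, the dependence of the constant on $d$ can be dropped. ∎

### Proof of Corollary 3

By $(S_q)$, the manifold is noncompact and $d\le n$.

(a) Let $r(x)=R\ge1$. On $B(x,R/2)$ we have $k\le4\kappa^2R^{-2}$, so Bishop's inequality gives $|B(x,R/2)|\le CR^d\le CR^n$. Thus (VC) implies $|B(o,R)|\le CR^n$.

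By (QD), the set $\{k>t\}$ is empty for $t\ge\kappa^2$, and otherwise lies in $B(o,\kappa t^{-1/2})$. Its volume is at most $Ct^{-n/2}$, so Theorem 1 applies.

(b) Use Theorem 2(ii) with $\gamma=0$, $W_0=0$ and $\rho=(1+r)/\kappa$. It gives $(S_p^\rho)$, and (H$_p$) bounds the term $\|f/\rho\|_p$ by $C\|\nabla f\|_p$. ∎

### Proof of the inequality in Theorem 5

Take $\gamma=0$, $W=k$, and $m$ as in case (ii) above. Put $V=|\Omega|\ge1$ and $A=P(\Omega)$. We may assume $A<\infty$, and $A>0$ because $M$ is connected and noncompact.

Let $\ell=A^{1/(\nu-1)}$. By (11) with $\nu$ in place of $n$, the right side of (1) is at most $CA$.

If $|\{v\ne1_\Omega\}|\le V/2$, then $(S_q)$ gives
$$V^{(n-q)/n}\le C\ell^{1-q}A=CA^{(\nu-q)/(\nu-1)},$$
as required. Otherwise $V\le C\ell A$, that is, $A\ge cV^{(\nu-1)/\nu}$. This is stronger, because $V\ge1$ and $(n-q)/n\le(\nu-q)/\nu$. ∎

### Proof of Theorem 6

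Choose $\Omega$ with $0<V=|\Omega|\le|M|/2$ and $P(\Omega)\le2hV$. Apply Proposition 7 with $m=2+2b$, $q=2$ and $\ell=(\kappa+4C_0h)^{-1}$. The curvature term in (1) vanishes, so
$$|\{v\ne1_\Omega\}|\le V/2,\qquad\int|\nabla v|^2\le2C_0hV/\ell.$$
Both $\{v=1\}$ and $\{v=0\}$ have volume at least $V/2$. Hence $\int(v-c)^2\ge V/4$ for every constant $c$, and $\lambda_1\le8C_0h/\ell$. ∎

## 4. Sharpness

In this section $d=n\ge3$ and $1<q<n$.

### Necks

Fix a smooth positive convex function $\omega$ on $\mathbb R$ with $\omega(s)=|s|$ for $|s|\ge1$. Let $\mathcal N=\mathbb R\times\mathbb S^{n-1}$, with metric $ds^2+\omega(s)^2g_{\mathbb S^{n-1}}$. Outside its *core* $\{|s|\le1\}$, it consists of two copies of the exterior of the Euclidean unit ball.

Its Ricci eigenvalues are
$$-(n-1)\frac{\omega''}{\omega}\qquad\text{and}\qquad-\frac{\omega''}\omega+(n-2)\frac{1-\omega'^2}{\omega^2}.$$
Since $|\omega'|\le1$, we have $k=(n-1)\omega''/\omega$. Let $c_0=\max k$, and let $v_0$ be the volume of the core.

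For a compactly supported Lipschitz function $\varphi$, put $y=\varphi\omega'/\omega$. Integration by parts in $s$ gives
$$\int_{\mathcal N}k\varphi^2=-(n-1)\int_{\mathcal N}\big((n-2)y^2+2y\,\partial_s\varphi\big)\le\gamma_n\int_{\mathcal N}|\nabla\varphi|^2.\tag{14}$$

To *join two points by a neck of size $\ell$* in a flat manifold, remove the balls of radius $\ell$ around them and insert the core, dilated by $\ell$. The concentric balls of radius $2\ell$ will always be embedded and pairwise disjoint.

### The manifolds

Let $\ell_j>0$ for $j\ge j_0$; these numbers are chosen later. Put
$$N_j=2^{jn},\qquad R_j=\ell_jN_j^{1/(n-q)},\qquad L_j=2^{-j}R_j=2^{jq/(n-q)}\ell_j .$$
Take $j_0\ge1$ so large that $L_j\ge100\ell_j$. The essential relation is
$$N_j\ell_j^{n-q}=R_j^{n-q}.\tag{15}$$

Choose cubes $Q_j\subset\{x\in\mathbb R^n:x^1\le-1\}$ of side $R_j$, at mutual distance at least $1$. Let $\mathbb T_j$ be the flat torus obtained from a separate copy of $Q_j$. Divide $Q_j$ into $N_j$ subcubes of side $L_j$. Join the centre of each subcube to the corresponding point of $\mathbb T_j$ by a neck of size $\ell_j$.

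Call the resulting manifold $M$. Its $j$th *block* is the part formed from $Q_j$, $\mathbb T_j$ and the necks between them. Blocks are compact and a path of finite length meets only finitely many of them, so $M$ is complete.

**Lemma 9.** *For every choice of the $\ell_j$, the manifold $M$ satisfies $(S_q)$ and fails $(S_p)$ for all $1\le p<q$.*

*Proof.* Let $f\in C_c^\infty(M)$. On the region $\{|s|\le2\}$ of each neck, where $s$ is the undilated coordinate, replace $f$ by $c+(|s|-1)_+(f-c)$. Here $c$ is the mean of $f$ on that region. Call the new function $\tilde f$.

The scale-invariant Poincaré and Sobolev–Poincaré inequalities on these regions, summed using $q^*\ge q$, give
$$\|\nabla\tilde f\|_q+\|f-\tilde f\|_{q^*}\le C\|\nabla f\|_q.$$
We may therefore assume that $f$ is Lipschitz and constant on each core.

Fill in the removed balls with these constants. This gives a compactly supported function $f_0$ on $\mathbb R^n$ and functions $f_j$ on $\mathbb T_j$. Summing over all of them, including $f_0$,
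$$\sum\|\nabla f_j\|_q^q=\|\nabla f\|_q^q,\qquad\|f\|_{q^*}^{q^*}\le C\sum\|f_j\|_{q^*}^{q^*}.$$
The Euclidean Sobolev inequality controls $f_0$.

Regard $\phi=f_j-f_0$ as a function on $Q_j$. In each subcube $Q$ it vanishes on a ball of radius $\ell_j$. Its mean $\phi_Q$ therefore satisfies
$$\ell_j^{n-q}|\phi_Q|^q\le C\|\phi-\phi_Q\|_{L^{q^*}(Q)}^q\le C\int_Q|\nabla\phi|^q.$$
Sum over the subcubes. Jensen's inequality and (15) give
$$R_j^{n-q}|\phi_{Q_j}|^q\le C\int_{Q_j}|\nabla\phi|^q.$$
With the Sobolev–Poincaré inequality on $Q_j$, this yields
$$\|f_j-f_0\|_{L^{q^*}(Q_j)}\le C\|\nabla(f_j-f_0)\|_{L^q(Q_j)},$$
where $C$ is independent of $j$. Summing the $q^*$th powers proves $(S_q)$.

Now let $f$ equal $1$ on the perforated torus $\mathbb T_j$, decrease linearly to $0$ across its $N_j$ cores, and vanish elsewhere. Then $\|f\|_{p^*}^p\ge cR_j^{n-p}$, whereas
$$\|\nabla f\|_p^p\le CN_j\ell_j^{n-p}=CR_j^{n-p}(\ell_j/R_j)^{q-p}.$$
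Since $\ell_j/R_j\to0$, the inequality $(S_p)$ fails for $p<q$. ∎

### Proof of Theorem 4(a)

Choose $t_j>0$ with $t_j^{n/2}\Lambda(t_j)\ge2^jN_jv_0c_0^{n/2}$, and set $\ell_j=(c_0/t_j)^{1/2}$. On the cores of block $j$ we have $k\le t_j$, and their total volume is at most $2^{-j}\Lambda(t_j)$. Outside the cores $M$ is flat. Hence
$$|\{k>t\}|\le\sum_{t_j>t}2^{-j}\Lambda(t_j)\le\Lambda(t).\qquad∎$$

### Proof of Theorem 4(b)

Take $q=2$ and $\ell_j=1$, so that $L_j^{-n}=R_j^{-2}$. Block $j$ is a union of $N_j$ cells. Each cell consists of two punctured subcubes and the core joining them.

Fix a cell and $\varphi\in C_c^\infty(M)$. All norms below are taken over that cell. Let $c_\pm$ be the means of $\varphi$ on the two punctured cubes. Let $\varphi_0$ equal $c_\pm$ on them and be affine in $s$ on the core. Then
$$\|\sqrt k\,\varphi_0\|_2+\|\nabla\varphi_0\|_2\le C(|c_+|+|c_-|)\le CR_j^{-1}\|\varphi\|_2.$$

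Let $\chi=1$ on the core and $\chi=(1-\log|s|/\log(L_j/2))_+$ elsewhere. Then $\|\nabla\chi\|_n\to0$ as $j\to\infty$. The Sobolev–Poincaré inequality holds on the punctured cubes with a uniform constant, as one sees by extending functions across the unit hole. By Hölder's inequality,
$$\|(\varphi-\varphi_0)\nabla\chi\|_2\le C\|\nabla\chi\|_n\|\nabla\varphi\|_2.$$
Apply (14) to $\chi(\varphi-\varphi_0)$. Since $k$ is supported in the core,
$$\|\sqrt k\,\varphi\|_2\le\sqrt{\gamma_n}\,\big(1+C\|\nabla\chi\|_n\big)\|\nabla\varphi\|_2+CR_j^{-1}\|\varphi\|_2.$$

Given $\gamma>\gamma_n$, take $j_0$ large, square this inequality, and sum over the cells. We obtain $(R_{\gamma,W})$ with $W=C_\gamma R_j^{-2}$ on block $j$ and $W=0$ elsewhere. Block $j$ has volume at most $CR_j^n$, and $R_j$ grows geometrically. Therefore $|\{W>t\}|\le Ct^{-n/2}$. ∎

### Proof of Theorem 4(c)

We add shortcuts that bring every neck close to the origin $o\in\mathbb R^n$.

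Take $\ell_j=10^{N_{j_0}+\dots+N_j}$, and number the necks $i=1,2,\dots$ block by block. If neck $i$ lies in block $j$, then $10^i\le\ell_j$. Choose a point $y_i$ in its Euclidean subcube, at distance $10\ell_j$ from the centre. Join $y_i$ to $x_i=(10^{i+1},0,\dots,0)$ by an additional neck of size $10^i$.

The required balls are disjoint. The new manifold is complete, since all necks have size at least $1$ and so all closed balls of some fixed radius are compact. The proof of Lemma 9 applies unchanged, with the first replacement performed on all necks.

The $i$th additional core lies within distance $C10^i$ of $o$. Through it, the $i$th original core lies within distance $C\ell_j$ of $o$. So on every core, of size $\lambda\ge1$ say, we have $r\le C\lambda$ and $k\le c_0\lambda^{-2}$. Elsewhere $k=0$. This is (QD). ∎

### Optimality in Theorem 5

Take $\ell_j=N_j^{1/(\nu-n)}$, with no additional necks. The cores of block $j$ have total volume $v_0\ell_j^\nu$, and $\ell_j$ grows geometrically. Hence
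$$|\{k>t\}|\le v_0\sum_{\ell_j^2<c_0/t}\ell_j^\nu\le Ct^{-\nu/2}.$$
Let $\Omega_j$ be the perforated torus $\mathbb T_j$. By (15),
$$P(\Omega_j)\asymp N_j\ell_j^{n-1}=\ell_j^{\nu-1},\qquad|\Omega_j|\asymp R_j^n=\ell_j^{\,n(\nu-q)/(n-q)}\to\infty.$$
Thus $P(\Omega_j)\asymp|\Omega_j|^{\frac{(n-q)(\nu-1)}{n(\nu-q)}}$, while $(S_q)$ holds by Lemma 9. ∎
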